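\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\ind}{ind}

\title{A counting proof of the strict inequalities between\\ arm exponents for 2D critical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beffara and Nolin proved that, for critical site percolation on the triangular lattice, the exponent for $j$ arms of one color lies strictly between the exponents for $j$ and for $j+1$ arms of both colors. We give a simpler proof, based on counting the \emph{winding profiles} that an arm can have. The polynomial gaps between the arm probabilities are obtained from Russo--Seymour--Welsh estimates, Harris's inequality and Menger's theorem alone. We also include a proof that the monochromatic exponents exist.
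\end{abstract}

\section{Introduction}

In critical site percolation on the triangular lattice, each site is colored black or white by an independent fair coin. Much of the large-scale geometry of this model is governed by \emph{arm events}, which require several disjoint paths of given colors to cross a large annulus. Following Smirnov's proof of conformal invariance~\cite{Sm}, their decay exponents were computed for a single arm~\cite{LSW}, and for $j\ge2$ arms among which both colors appear~\cite{SW}. In the latter, \emph{polychromatic}, case the exponent is $\alpha_j=(j^2-1)/12$.

The \emph{monochromatic} exponents $\alpha'_j$, for $j\geq 2$ arms of a single color, are harder to reach. Beffara and Nolin~\cite{BN} showed that they exist and satisfy
\[
\alpha_j<\alpha'_j<\alpha_{j+1}.
\]
Much later, Liouville quantum gravity led to the value of $\alpha'_2$~\cite{NQSZ} and to a spectral description of the subsequent exponents~\cite{Cai}.

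The difficult inequality is $\alpha_j<\alpha'_j$, and we know of two earlier proofs of it for which no exact value is needed. The argument of~\cite{BN} shows that black arms can be rerouted along spirals so as to take many winding angles. A tail estimate on the winding then allows one to select a single angle that is likely for black arms and unlikely for arms of both colors, and a color-flipping inequality is applied at that angle. This gains a logarithmic factor. The gain is turned into a power by the quasi-multiplicativity of polychromatic arm events, which rests on arm separation (see~\cite{Ke,No}, and~\cite{GMM} for a recent treatment). The second proof, by Radhakrishnan and Tassion~\cite{RT}, is written out for $j=2$. It interpolates between a configuration and its flip, and relies on the stability of four-arm events under noise.

In this paper we obtain the power directly, from one first-moment computation. Three ideas are taken from~\cite{BN}: the use of the flipping inequality, the use of winding, and the rerouting along spirals by means of Menger's theorem. What is new is the way they are combined. We \emph{sum} over all windings instead of selecting one, so that no tail estimate is needed. We also record the winding \emph{separately} in each of $K$ successive annuli, so that the gains multiply and neither quasi-multiplicativity nor arm separation is needed. The proof then comes down to the chain
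\[
6^K\,\PP(j\text{ black arms})\ \le\ \EE|\W_B|\ \le\ \EE|\W_W|\ \le\ 3^K\,\PP(j-1\text{ black arms and a white one}),
\]
where $\W_B$ and $\W_W$ are the sets of winding vectors available to the last arm when it is black and white, respectively.

\section{Background}

\subsection{The setting}

Let $\TT\subset\mathbb C$ be the triangular lattice, with a site at $0$ and straight edges of length $1$. Paths and circuits are self-avoiding. We also view them as curves, and two of them that meet as curves have a site in common. For real $1\le n<N$, put $S_n=\{v\in\TT:|v|\le n\}$ and $S_{n,N}=S_N\setminus S_n$.

\begin{definition}
An \emph{arm} of $S_{n,N}$ is a path in $S_{n,N}$, oriented from a site with a neighbor in $S_n$ to a site with a neighbor outside $S_N$. For $\sigma\in\{B,W\}^j$, the event $A_{j,\sigma}(n,N)$ occurs if there are $j$ disjoint arms whose colors, in cyclic order, are given by $\sigma$. We abbreviate
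\[
P'_j(n,N)=\PP\bigl(A_{j,B\ldots BB}(n,N)\bigr),\qquad
P_j(n,N)=\PP\bigl(A_{j,B\ldots BW}(n,N)\bigr).
\]
\end{definition}

We fix $n_0(j)$ such that every annulus of inner radius $n\ge n_0(j)$ has room for $j$ disjoint arms. The following result serves only to translate our bounds into the language of exponents.

\begin{theorem}[\cite{SW}; see also~\cite{No}]\label{thm:poly}
For $j\ge2$ and fixed $n\ge n_0(j)$, we have $P_j(n,N)=N^{-\alpha_j+o(1)}$ as $N\to\infty$, where $\alpha_j=(j^2-1)/12$.
\end{theorem}

We shall use three textbook facts~\cite{Di,Gr,We}.
\begin{enumerate}
\item \emph{Harris's inequality.} Increasing functions of the set of black sites are positively correlated.

\item \emph{Russo--Seymour--Welsh (RSW) estimates.} There are $C,\varepsilon>0$ such that
\begin{equation}\label{eq:onearm}
\PP\bigl(A_{1,W}(n,N)\bigr)\le C(n/N)^{\varepsilon}.
\end{equation}
Let $c$ be a smooth simple arc or a circle, and let $\eta>0$. A path or circuit \emph{follows} $c$ at scale $m$, with precision $\eta$, if it and the dilated curve $mc$ can be parametrized so as to stay within distance $\eta m$ of each other. For all large $m$, a black one exists with probability bounded below by a positive constant depending only on $c$ and $\eta$. (One chains crossings of small rectangles placed along $c$, and erases loops.)

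\item \emph{Menger's theorem.} Two sets of vertices of a finite graph are joined by $j$ disjoint paths, unless some set of fewer than $j$ vertices meets every path between them.
\end{enumerate}

\subsection{A correlation inequality}

The next statement is a form of an inequality of Talagrand~\cite{Ta}, which is also a special case of the main lemma of Reimer~\cite{Re}. We recall the standard site-by-site proof, which goes back in spirit to~\cite{BK}.

\begin{lemma}\label{lem:flip}
Let $\mathcal F$ be a family of pairs $(I,J)$ of disjoint subsets of a finite set $V$ of sites. Then
\[
\PP\bigl(\exists (I,J)\in\mathcal F: I\text{ and }J\text{ are black}\bigr)
\le
\PP\bigl(\exists (I,J)\in\mathcal F: I\text{ is black and }J\text{ is white}\bigr).
\]
\end{lemma}

\begin{proof}
For $U\subseteq V$, let $E_U$ be the event that, for some $(I,J)\in\mathcal F$, the set $J\cap U$ is white and the rest of $I\cup J$ is black. The claim is that $\PP(E_\varnothing)\le\PP(E_V)$, so it is enough to show that $\PP(E_U)\le\PP(E_{U\cup\{v\}})$ for $v\notin U$. Fix all colors except that of $v$. If $E_U$ holds when $v$ is white, the corresponding pair does not use $v$, and $E_{U\cup\{v\}}$ holds for both colors of $v$. If $E_U$ holds only when $v$ is black, the corresponding pair realizes $E_{U\cup\{v\}}$ for one color of $v$, namely white if $v\in J$ and black otherwise.
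\end{proof}

\subsection{Statement of the results}

The two theorems below are Theorems 4 and 5 of~\cite{BN}.

\begin{theorem}\label{thm:exist}
For every $j\ge2$ there is a finite exponent $\alpha'_j$ such that, for each fixed $n\ge n_0(j)$, we have $P'_j(n,N)=N^{-\alpha'_j+o(1)}$ as $N\to\infty$.
\end{theorem}

\begin{theorem}\label{thm:strict}
For every $j\ge2$, we have $\alpha_j<\alpha'_j<\alpha_{j+1}$. More precisely, there are $C,\varepsilon>0$, depending only on $j$, such that for all $1\le n<N$,
\begin{align}
P_{j+1}(n,N)&\le C(n/N)^{\varepsilon}\,P'_j(n,N),\label{eq:easy}\\
P'_j(n,N)&\le C(n/N)^{\varepsilon}\,P_j(n,N).\label{eq:main}
\end{align}
\end{theorem}

As observed in~\cite{BN}, the bound \eqref{eq:easy} is immediate. Indeed, $A_{j+1,B\ldots BW}$ is the intersection of the increasing event $A_{j,B\ldots BB}$ with the decreasing event $A_{1,W}$, so that Harris's inequality and \eqref{eq:onearm} apply. Section~\ref{sec:profiles} proves \eqref{eq:main}. The existence of the exponents is a separate matter, which plays no role in these two bounds and is treated in Section~\ref{sec:exist}.

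\section{The set of winding profiles}\label{sec:profiles}

Fix $j\ge2$ and $1\le n<N$. Let $m_0\ge3$ and $L\ge1$ be integers depending only on $j$, to be chosen in Step~2 below. Put
\[
r_k=10^{kL}m_0n\qquad(k\ge0),
\]
and let $K$ be the number of indices $k\ge1$ with $2r_k\le N$. Choose a half-line from $0$ that contains no other site, and whose points $z_0,\dots,z_K$ of moduli $r_0,\dots,r_K$ lie on no edge. All but countably many directions will do.

\begin{definition}
The \emph{winding profile} of an oriented lattice walk $\gamma$ is the vector $w(\gamma)\in\mathbb Z^K$ whose $k$th coordinate is the number of counterclockwise crossings of the segment $[z_{k-1},z_k]$ by $\gamma$, minus the number of clockwise ones. (If $K=0$, it is the empty vector.)
\end{definition}

Profiles add up under concatenation and change sign under reversal. For a closed walk $c$, whose winding number around $z$ we denote by $\ind(c,z)$, we have
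\begin{equation}\label{eq:index}
w_k(c)=\ind(c,z_{k-1})-\ind(c,z_k).
\end{equation}

Let $\W_B$ (resp.\ $\W_W$) be the random set of all profiles $w(\gamma)$, where $\gamma$ is a black (resp.\ white) arm of $S_{n,N}$ whose complement contains $j-1$ disjoint black arms. For $w\in\mathbb Z^K$, apply Lemma~\ref{lem:flip} to the pairs $(I,J)$ of disjoint sets in which $J$ is an arm of profile $w$ and $I$ is a union of $j-1$ disjoint arms. This gives $\PP(w\in\W_B)\le\PP(w\in\W_W)$, and summing over $w$,
\begin{equation}\label{eq:sum}
\EE|\W_B|\le\EE|\W_W|.
\end{equation}
It remains to see that $\W_W$ is always small, while $\W_B$ is large on average.

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
By Theorems~\ref{thm:poly} and~\ref{thm:exist} and the bound \eqref{eq:easy}, only \eqref{eq:main} has to be proved.

\medskip\noindent\emph{Step 1: a white arm has few profiles.}
Let $\gamma$ and $\gamma'$ be disjoint arms. Join their starting points through $S_n$, and their endpoints through $\TT\setminus S_N$. This produces a circuit $c$ that runs along $\gamma$ forwards and along $\gamma'$ backwards. The added edges lie in $\{|z|\le n+1\}\cup\{|z|\ge N-1\}$ and miss the segments $[z_{k-1},z_k]$, so $w(c)=w(\gamma)-w(\gamma')$. The winding number of a Jordan curve takes only two values, and they are consecutive. Hence \eqref{eq:index} yields
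\[
|w_k(\gamma)-w_k(\gamma')|\le1\qquad(1\le k\le K).
\]
If $\W_W$ is nonempty, then $A_{j,B\ldots BW}(n,N)$ occurs, and since $j\ge2$ there is a black arm $\gamma'$. Every white arm is disjoint from $\gamma'$, so $|\W_W|\le3^K$. Therefore
\begin{equation}\label{eq:few}
\EE|\W_W|\le3^K P_j(n,N).
\end{equation}

\medskip\noindent\emph{Step 2: switches.}
We use a version of the $j$-spiral of~\cite{BN}. In polar coordinates $(r,\theta)$, with $\theta_i=2\pi i/j$, consider for $i=1,\dots,j$ the following curves (see Figure~\ref{fig:switch}):
\begin{itemize}
\item the ray $\theta=\theta_i$, for $2\le r\le9$;
\item the spiral $\theta=\theta_i+2\pi r$, for $5-\frac1{2j}\le r\le6+\frac1{2j}$;
\item the inner circle $r=2+\frac i{j+1}$ and the outer circle $r=8+\frac i{j+1}$.
\end{itemize}
Curves of the same kind are disjoint, and all intersections are transversal. The $i$th ray crosses every circle. It crosses the spirals at the radii $5,5+\frac1j,\dots,6$, and the first and last of these crossings are with the $i$th spiral.

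A \emph{switch} at scale $m$ is a family of $4j$ black paths and circuits following these curves at scale $m$. We call them \emph{rails}, \emph{spirals}, and \emph{inner} and \emph{outer circuits}. The precision $\eta=\eta(j)$ is fixed so small that two of them meet near each crossing point of the corresponding curves and nowhere else, and that each rail visits the neighborhoods of these points in order. A switch lies in $\{m<|z|<10m\}$, and its \emph{core} is the annulus $\{4m\le|z|\le7m\}$.

Let $a_i$ and $b_i$ be the first and last sites of the $i$th rail that belong to some spiral. Both are on the $i$th spiral, near $(5m,\theta_i)$ and $(6m,\theta_i)$, respectively. We call the parts of the $i$th rail and of the $i$th spiral from $a_i$ to $b_i$ the $i$th \emph{track} and the $i$th \emph{siding}. By construction:
\begin{enumerate}
\item[(a)] The inner circuits lie in $\{|z|<4m\}$, the outer ones lie in $\{|z|>7m\}$, and every rail meets all of them.
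\item[(b)] The $i$th rail stays in $\{|z|<7m\}$ up to $b_i$, and in $\{|z|>4m\}$ from $a_i$ onwards.
\item[(c)] The sidings are disjoint, lie in the core, and meet the rails only at sites of the tracks.
\item[(d)] The $i$th siding, followed by the reversed $i$th track, winds once around the origin.
\end{enumerate}

By RSW and Harris's inequality, we may choose $p>0$ and $m_0\ge 3$ such that a switch exists with probability at least $p$ at every scale $m\ge m_0$. We take $L=\lceil5/p\rceil$. For $1\le k\le K$, let $X_k$ be the number of scales $m=10^lr_{k-1}$, $0\le l<L$, at which there is a switch. The variables $X_k$ are increasing, they are independent because they depend on disjoint annuli, and
\begin{equation}\label{eq:mean}
\EE[1+X_k]\ge1+Lp\ge6.
\end{equation}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.6cm,y=1cm]
\fill[black!8] (4,0) rectangle (7,3);
\draw[dotted] (1.8,0)--(9.2,0) (1.8,3)--(9.2,3);
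\foreach \r in {2.25,2.5,2.75,8.25,8.5,8.75}{\draw (\r,0)--(\r,3);}
\foreach \y in {0.5,1.5,2.5}{
  \draw (2,\y)--(9,\y);
  \draw[very thick] (5,\y)--(6,\y);
  \fill (5,\y) circle (2pt);
  \fill (6,\y) circle (2pt);}
\begin{scope}
\clip (4,0) rectangle (7,3);
\foreach \y in {-2.5,-1.5,-0.5,0.5,1.5,2.5}{
  \draw[dashed,thick] (4.833,{\y-0.5})--(6.167,{\y+3.5});}
\end{scope}
\node[above left] at (5,1.5) {$a_i$};
\node[below right] at (6,1.5) {$b_i$};
\foreach \r in {2,4,5,6,7,9}{\node[below] at (\r,0) {\small $\r m$};}
\end{tikzpicture}
\caption{A switch for $j=3$, with the radius drawn horizontally and the angle vertically; the top and bottom are identified. The core is shaded, the tracks are heavy and the spirals are dashed.}
\label{fig:switch}
\end{figure}

\medskip\noindent\emph{Step 3: a black arm has many profiles.}
We claim that
\begin{equation}\label{eq:many}
|\W_B|\ge\prod_{k=1}^K(1+X_k)\qquad\text{on the event }A_{j,B\ldots BB}(n,N).
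\end{equation}
Pick one switch at each of the scales counted by $X_1,\dots,X_K$. Let $H$ be the graph induced on the black sites of $S_{n,N}$ that lie outside the cores of these switches, together with the sites and edges of their rails.

The graph $H$ contains $j$ disjoint arms. To see this, let $Z$ be a set of fewer than $j$ sites. Some black arm $\gamma$ avoids $Z$. In each switch, some inner circuit, some outer circuit and some rail avoid $Z$ as well, and by (a) these three form a connected subgraph of $H$. The cores cut $S_{n,N}$ into concentric annuli. The arm $\gamma$ contains a crossing of each of them, which lies in $H$ and meets the chosen circuits in that annulus. Together, these pieces connect the two boundaries of $S_{n,N}$ in $H\setminus Z$. Menger's theorem thus provides disjoint arms $\gamma_1,\dots,\gamma_j$ in $H$.

Now consider one of the switches. In its core, $H$ consists of the rails only. By (b), a path in $H$ can therefore pass from $\{|z|<4m\}$ to $\{|z|>7m\}$ only by running through a whole track, from $a_i$ to $b_i$. There are $j$ tracks and $j$ disjoint arms, so each arm uses exactly one track. To \emph{throw} the switch is to replace all $j$ tracks by the corresponding sidings. By (c), the result is again a family of $j$ disjoint black arms. If the switch is counted by $X_k$, the closed walk in (d) has winding number $1$ around $z_0,\dots,z_{k-1}$ and $0$ around $z_k,\dots,z_K$. By \eqref{eq:index}, throwing it adds $1$ to $w_k(\gamma_j)$ and leaves the other coordinates unchanged.

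The cores are disjoint, so any set of switches can be thrown together. Consequently $\W_B$ contains $w(\gamma_j)+(x_1,\dots,x_K)$ for all integers $0\le x_k\le X_k$, which proves \eqref{eq:many}.

\medskip\noindent\emph{Step 4: conclusion.}
The event $A_{j,B\ldots BB}(n,N)$ and the product in \eqref{eq:many} are both increasing. Using \eqref{eq:mean}, then Harris's inequality with \eqref{eq:many}, and finally \eqref{eq:sum} and \eqref{eq:few}, we get
\[
6^KP'_j(n,N)\le P'_j(n,N)\,\EE\prod_{k=1}^K(1+X_k)\le\EE|\W_B|\le\EE|\W_W|\le3^KP_j(n,N).
\]
Since $2r_{K+1}>N$, we have $2^{-K}\le2(2m_0n/N)^{\varepsilon}$ with $\varepsilon=(\log_{10}2)/L$. This is \eqref{eq:main}.
\end{proof}

\section{Existence of the monochromatic exponents}\label{sec:exist}

We follow the outline of~\cite[Section~4]{BN}, where an obstruction to the arms is expressed through interface loops. Leaving some room in the radii spares us the identification of a limiting event. Two more published results are needed, in this section only.

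\begin{enumerate}
\setcounter{enumi}{3}
\item \emph{Convergence of the interfaces}~\cite{CN}. Represent the sites of $n^{-1}\TT$ as hexagons, and consider percolation in a fixed disc $D$ with black boundary conditions. The edges between black and white hexagons form disjoint loops. As $n\to\infty$, the collection of these loops converges in law, for the Hausdorff distance induced by the uniform distance between curves up to parametrization.

\item \emph{Six-arm bound} (see~\cite{SW} and~\cite[Section~5]{No}). There are $C,\beta>0$ such that $\PP(A_{6,\sigma}(n,N))\le C(n/N)^{2+\beta}$ for every nonconstant $\sigma$ and all $n_0(6)\le n<N$.
\end{enumerate}

We also use planar duality in the following form. If a set $Z$ of sites meets every black arm of an annulus, then the annulus contains a circuit around its hole whose sites outside $Z$ are white. For $R\ge2$, put
\[
f(R)=\limsup_{n\to\infty}P'_j(n,Rn),
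\]
which is positive by RSW.

\begin{lemma}\label{lem:scales}
For every $R\ge2$, we have $\liminf_{n\to\infty}P'_j(n,Rn)\ge f(8R)$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the annulus of radii $1$ and $R$, let $\mathcal A'$ be that of radii $1/2$ and $4R$, and let $D$ be the disc of radius $2R$, all centered at $0$. Fix a small $\delta>0$. By item~4, for all large $n$ and $n'$ we can couple configurations $\omega$ on $n^{-1}\TT$ and $\omega'$ on $(n')^{-1}\TT$ so that, with probability at least $1-\delta$, every loop of $\omega$ in $D$ is within distance $\delta$ of a loop of $\omega'$ in $D$.

Suppose that this happens and that $\omega$ does not have $j$ disjoint black arms in $\mathcal A$. By Menger's theorem and duality, $\mathcal A$ contains a circuit around its hole whose set $Z$ of black sites has at most $j-1$ elements. Take the union of the hexagons of $Z$ and of the white clusters in $D$ that meet this circuit. Its outer boundary is a closed curve surrounding the circuit, and it consists of arcs of loops of $\omega$ and of sides of hexagons of $Z$. Replace each of these arcs by the nearby arc of a loop of $\omega'$, and reconnect the ends by segments of length at most $\delta$. The new closed curve separates the two boundaries of $\mathcal A'$, and those of its points that are not on loops of $\omega'$ are within $2\delta$ of $Z$. A black path cannot meet a loop. Hence every black arm of $\omega'$ in $\mathcal A'$ has a site within $3\delta$ of $Z$.

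Let $E$ be the event that $\omega'$ has $j$ disjoint black arms in $\mathcal A'$, and that some family of at most $j-1$ discs of radius $3\delta$, centered in $\mathcal A$, contains a site of every black arm of $\mathcal A'$. We have shown that
\[
P'_j(n'/2,4Rn')\le P'_j(n,Rn)+\delta+\PP(E),
\]
so it suffices to prove that $\limsup_{n'\to\infty}\PP(E)$ tends to $0$ with $\delta$.

On $E$, duality gives a circuit around the hole of $\mathcal A'$ that is white outside the discs. Each of the $j$ arms meets this circuit in one of the discs, so two of them do so in the same disc. Call its center $x$. Put $\delta_0=\delta$ and $\delta_i=\delta_{i-1}^{\beta/(4+2\beta)}$. There are at most $j-2$ other centers, so for some $i\in\{1,\dots,j-1\}$ none of them has its distance to $x$ in $(\delta_{i-1},\delta_i]$. For small $\delta$, the annulus of radii $4\delta_{i-1}$ and $\delta_i/2$ around $x$ then meets none of the discs. The two arms and the circuit each cross this annulus twice, which gives four black and two white disjoint crossings.

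Cover $\mathcal A$ by $O(\delta_{i-1}^{-2})$ discs of radius $\delta_{i-1}$ centered at sites. Around one of these sites, there are six arms of both colors between the radii $5\delta_{i-1}$ and $\delta_i/4$. By item~5, for large $n'$,
\[
\PP(E)\le C'\sum_{i=1}^{j-1}\delta_{i-1}^{-2}\Bigl(\frac{\delta_{i-1}}{\delta_i}\Bigr)^{2+\beta}
=C'\sum_{i=1}^{j-1}\delta_{i-1}^{\beta/2},
\]
where $C'$ depends only on $R$. The right-hand side tends to $0$ with $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Suppose that $n\le m\le N/2$, that each of $S_{n,2m}$ and $S_{m,N}$ has $j$ disjoint black arms, and that $S_{m,2m}$ contains $j$ disjoint black circuits around its hole. Any $j-1$ sites miss one member of each of these three families, so by Menger's theorem $S_{n,N}$ has $j$ disjoint black arms. By RSW and Harris's inequality, there is thus $c=c(j)>0$ such that, for large $m$,
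\[
P'_j(n,N)\ge c\,P'_j(n,2m)\,P'_j(m,N).
\]
Fix $n\ge n_0(j)$ and $R\ge2$. Iterate this bound along the overlapping annuli $S_{R^kn,\,2R^{k+1}n}$, and apply Lemma~\ref{lem:scales} with ratio $2R$. In the other direction, use independence in consecutive disjoint annuli of ratio $16R$. Since $P'_j(n,N)$ is positive and, for large $N$, nonincreasing in $N$, we obtain
\[
\frac{\log\bigl(c\,f(16R)\bigr)}{\log R}
\le\liminf_{N\to\infty}\frac{\log P'_j(n,N)}{\log N}
\le\limsup_{N\to\infty}\frac{\log P'_j(n,N)}{\log N}
\le\frac{\log f(16R)}{\log(16R)}.
\]
The first inequality, for one value of $R$, shows that the two middle terms are finite. The last term is therefore bounded as $R\to\infty$, and so the difference between the first and last terms tends to $0$. Neither of them depends on $n$. Hence $\log P'_j(n,N)/\log N$ converges to a finite limit $-\alpha'_j$ that does not depend on $n$.
\end{proof}

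\begin{thebibliography}{99}

\bibitem{BN} V. Beffara and P. Nolin (2011). On monochromatic arm exponents for 2D critical percolation. \emph{Ann. Probab.} \textbf{39} 1286--1304.

\bibitem{Cai} G. Cai (2026). Monochromatic arm exponents for critical planar percolation. arXiv:2611.05101.

\bibitem{CN} F. Camia and C. M. Newman (2006). Two-dimensional critical percolation: The full scaling limit. \emph{Comm. Math. Phys.} \textbf{268} 1--38.

\bibitem{Di} R. Diestel (2000). \emph{Graph Theory}, 2nd ed. Springer, New York.

\bibitem{GMM} L. Gassmann, I. Manolescu and M. Mohanarangan (2026). Generic arm separation for planar percolation models. arXiv:2611.26458.

\bibitem{Gr} G. R. Grimmett (1999). \emph{Percolation}, 2nd ed. Springer, Berlin.

\bibitem{Ke} H. Kesten (1987). Scaling relations for 2D-percolation. \emph{Comm. Math. Phys.} \textbf{109} 109--156.

\bibitem{LSW} G. F. Lawler, O. Schramm and W. Werner (2002). One-arm exponent for critical 2D percolation. \emph{Electron. J. Probab.} \textbf{7}, no.~2, 1--13.

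\bibitem{No} P. Nolin (2008). Near-critical percolation in two dimensions. \emph{Electron. J. Probab.} \textbf{13} 1562--1623.

\bibitem{NQSZ} P. Nolin, W. Qian, X. Sun and Z. Zhuang (2023). Backbone exponent for two-dimensional percolation. arXiv:2309.05050.

\bibitem{RT} R. Ramanan Radhakrishnan and V. Tassion (2024). Strict inequalities for arm exponents in planar percolation. arXiv:2410.23250.

\bibitem{Re} D. Reimer (2000). Proof of the van den Berg--Kesten conjecture. \emph{Combin. Probab. Comput.} \textbf{9} 27--32.

\bibitem{Sm} S. Smirnov (2001). Critical percolation in the plane: Conformal invariance, Cardy's formula, scaling limits. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} \textbf{333} 239--244.

\bibitem{SW} S. Smirnov and W. Werner (2001). Critical exponents for two-dimensional percolation. \emph{Math. Res. Lett.} \textbf{8} 729--744.

\bibitem{Ta} M. Talagrand (1994). Some remarks on the Berg--Kesten inequality. In \emph{Probability in Banach Spaces, 9}. Progr. Probab. \textbf{35} 293--297. Birkh\"auser, Boston.

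\bibitem{BK} J. van den Berg and H. Kesten (1985). Inequalities with applications to percolation and reliability. \emph{J. Appl. Probab.} \textbf{22} 556--569.

\bibitem{We} W. Werner (2009). Lectures on two-dimensional critical percolation. In \emph{Statistical Mechanics}. IAS/Park City Math. Ser. \textbf{16} 297--360. Amer. Math. Soc., Providence.

\end{thebibliography}
\end{document}
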